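\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[hypertexnames=false]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\GFT}{\mathsf{GFT}}
\newcommand{\Profit}{\mathsf{Profit}}
\newcommand{\Regret}{\mathsf{Regret}}
\newcommand{\Stab}{\mathsf{Stab}}
\newcommand{\GBB}{\textnormal{\textsf{GBB}}}
\newcommand{\Learn}{\textnormal{\textsc{SemiLearn}}}
\newcommand{\Fund}{\textnormal{\textsc{SelfFund}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\allowdisplaybreaks

\title{Log-Free Regret Bounds for Bilateral Trade under Semi Feedback}
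\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For \textit{fixed-price bilateral trade} with \textsf{Global Budget Balance}, semi feedback, and adversarial values, the minimax regret is known to lie between $\Omega(T^{2/3})$ \cite{CJLZ25} and $\cO(T^{2/3}\log^{5/3}T)$ \cite{J26}.

We close this gap with an $\cO(T^{2/3})$-regret mechanism. More strongly, its regret is $\cO((TG^*)^{1/3}\log^{4/3}(eT/G^*))$, where $G^*\le T$ is the unknown total gain of the best fixed price. The same method gives $\cO(T^{1/2})$ regret under full feedback and $\cO(T^{3/4})$ regret under one-bit feedback. This determines the minimax regret up to a constant factor in all three feedback models.
\end{abstract}

\section{Introduction}
\label{sec:intro}

In repeated bilateral trade, an intermediary faces $T$ seller--buyer pairs, one after another. The pair in round $t$ has private values $S^t$ and $B^t$ for an item. A \textit{fixed-price mechanism} offers the seller a price $P^t$ and the buyer a price $Q^t$. If both agree, the trade creates \textsf{Gains from Trade} $B^t-S^t$. The \textit{regret} is the expected shortfall in total gains relative to the best common price in hindsight.

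The study of this regret was initiated in \cite{CCCFL24mor}. Under adversarial values, it is linear for every mechanism that avoids a deficit in each single round \cite{CCCFL24mor,AFF24}. Sublinear regret becomes possible under \textsf{Global Budget Balance} (\GBB) \cite{BCCF24}, which lets earlier profit pay for later subsidies. The rate then depends on what the mechanism observes (see Section~\ref{sec:prelim}):
\begin{itemize}
\item With \textit{full feedback}, both values are revealed, and the rate is $\widetilde\Theta(T^{1/2})$ \cite{BCCF24}.
\item With \textit{semi feedback} \cite{CJLZ25,LCM25a}, one value and one bit are revealed, and the rate is $\widetilde\Theta(T^{2/3})$ \cite{CJLZ25,J26}.
\item With \textit{partial feedback}, only one or two bits are revealed, and the rate is $\widetilde\Theta(T^{3/4})$ \cite{BCCF24,CJLZ25,LCM25b}.
\end{itemize}
Subsequent works have varied the benchmark \cite{LPCM26,LCM26} or the budget constraint \cite{MST26}. To our knowledge, the polylogarithmic gaps in these three rates have remained. In particular, the semi-feedback mechanism of Jin \cite{J26}, the work closest to ours, has regret $\cO(T^{2/3}\log^{5/3}T)$. This leaves the following question:
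\begin{quote}
\textbf{\textit{Must a {\GBB} mechanism lose logarithmic factors against adversarial values?}}
\end{quote}

We show that it need not. Our main result (Theorem~\ref{thm:semi}) is a {\GBB} semi-feedback mechanism with $\cO(T^{2/3})$ regret. Its guarantee improves by a polynomial factor whenever the benchmark gains only $T^{1-\Omega(1)}$. Theorem~\ref{thm:other} gives the corresponding results for the other two feedback models; see Table~\ref{tbl:results}.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|c||c|c|c|}
\hline
Feedback & Lower bound & Previous upper bound & This paper\\
\hline\hline
Full & $\Omega(T^{1/2})$ \cite{BCCF24} & $\widetilde\cO(T^{1/2})$ \cite{BCCF24} & $\cO(T^{1/2})$ [Theorem~\ref{thm:other}]\\
\hline
Semi & $\Omega(T^{2/3})$ \cite{CJLZ25} & $\cO(T^{2/3}\log^{5/3}T)$ \cite{J26} & $\cO(T^{2/3})$ [Theorem~\ref{thm:semi}]\\
\hline
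Partial & $\Omega(T^{3/4})$ \cite{CJLZ25} & $\widetilde\cO(T^{3/4})$ \cite{BCCF24} & $\cO(T^{3/4})$ [Theorem~\ref{thm:other}]\\
\hline
\end{tabular}
\caption{\label{tbl:results}Minimax regret of {\GBB} fixed-price mechanisms under adversarial values.}
\end{table}

\begin{remark}[Where the Logarithms Come From]
The mechanism of \cite{J26} first earns a budget and then spends it on running Exp3 over $K$ discrete prices. Both steps lose logarithmic factors, for different reasons.

\textit{Learning.} The seller's surplus is observed as in a bandit problem, where the Tsallis entropy is known to remove the factor $\log K$ \cite{AB10}. The buyer's surplus, however, is observed only in exploration rounds, and as a function of the price it jumps at $S^t$. Such jumps let an adversary pose a new problem at each of $\log K$ scales. Our remedy is a \textit{heavy-tailed markup} on the seller's price. It costs only $\cO(1/K)$ per round on average, and it occasionally wins a trade that would have been narrowly missed. These extra gains cancel the variance caused by the jump, at all scales simultaneously.

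\textit{Funding.} Earning one unit of budget can cost $\log T$ units of regret. But this exchange rate is really $\cO(\log(eT/G))$, where $G$ is what the benchmark gains in the meantime. So money is expensive only when $G$ is small, and in that case a learner needs polynomially less of it. We therefore run a sequence of learners for doubling values of $G$, and raise the budget of each one while its predecessor is running.
\end{remark}

\begin{remark}[Borrowed Ingredients]
The near-diagonal price grid, the principle of earning before spending, and the dyadic comparison of profit with gains are due to \cite{BCCF24}. Estimating the two agents' surpluses in different ways follows \cite{J26}. Our regularizer combines the Tsallis entropy \cite{AB10} with a multiscale entropy in the style of \cite{BCLLM18}. A hybrid of Tsallis and Shannon entropies appears in \cite{ZS20}, and scale-dependent learning rates appear in algorithmic chaining \cite{CGGG17}. The markup, its cancellation of the variance, and the funding schedule are the new parts.
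\end{remark}

\section{Notations and Preliminaries}
\label{sec:prelim}

We write $[m:n]$ for the set of integers from $m$ to $n$ (empty if $m>n$), $[n]:=[1:n]$, and $[x]_+:=\max\{x,0\}$. The indicator of an event is $\one[\cdot]$. The indicator vector of a set $I$ is $\one_I$, and $e_k:=\one_{\{k\}}$. The probability simplex on $[K]$ is $\Delta_K$, and $w(I):=\sum_{k\in I}w_k$. The horizon $T$ is known and exceeds a suitable absolute constant.

\medskip\noindent
{\bf Repeated Bilateral Trade.}
An oblivious adversary fixes values $(S^t,B^t)\in[0,1]^2$ for all $t\in[T]$. In round $t$, the mechanism takes a possibly random \textit{action} $(P^t,Q^t)\in[0,1]^2$. The agents' intentions are $X^t:=\one[S^t\le P^t]$ and $Y^t:=\one[Q^t\le B^t]$, and the trade outcome is $Z^t:=X^tY^t$. An action $(p,q)$ yields
\begin{align*}
\GFT^t(p,q)&:=(B^t-S^t)\cdot\one[S^t\le p\wedge q\le B^t],\\
\Profit^t(p,q)&:=(q-p)\cdot\one[S^t\le p\wedge q\le B^t].
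\end{align*}
We abbreviate $\GFT^t(p):=\GFT^t(p,p)$.

\medskip\noindent
{\bf Feedback Models.}
After round $t$, the mechanism observes one of the following.
\begin{itemize}
\item \textbf{Full Feedback:} $(S^t,B^t)$.
\item \textbf{Semi Feedback:} $(S^t,Y^t)$, $(X^t,B^t)$, $(S^t,Z^t)$, or $(Z^t,B^t)$, depending on the type.
\item \textbf{Partial Feedback:} the two bits $(X^t,Y^t)$, or the one bit $Z^t$.
\end{itemize}

\noindent
{\bf Budget Balance.}
The {\GBB} constraint demands $\sum_{t\in[T]}\Profit^t(P^t,Q^t)\ge0$ in every realization. We call $[p-q]_+$ the \textit{subsidy} of an action $(p,q)$. Both the profit and the gains of this action are at least $-[p-q]_+$. In particular, both are nonnegative if $p\le q$.

\medskip\noindent
{\bf Regret Minimization.}
Let $p^*\in[0,1]$ maximize $\sum_{t\in[T]}\GFT^t(p)$, and let $G^*\in[0,T]$ be the maximum. The regret of a mechanism is $\E[\sum_{t\in[T]}\Regret^t]$, where
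\[
\Regret^t:=\GFT^t(p^*)-\GFT^t(P^t,Q^t).
\]
A worst-case bound over all value sequences also holds for random values, by averaging. This covers i.i.d.\ pairs (``correlated values'') and i.i.d.\ pairs from a product distribution (``independent values''). We use the following known bounds only to conclude that our rates are optimal.

\begin{proposition}[Known Lower Bounds]
\label{prop:lower}
Every {\GBB} fixed-price mechanism has worst-case regret
\begin{enumerate}
\item $\Omega(T^{1/2})$ under full feedback \cite[Theorem~4.4]{BCCF24};
\item $\Omega(T^{2/3})$ under semi feedback, even for independent values \cite[Theorem~20]{CJLZ25};
\item $\Omega(T^{3/4})$ under partial feedback, even for correlated values \cite{CJLZ25}.
\end{enumerate}
\end{proposition}

\section{\texorpdfstring{$\cO(T^{2/3})$ {\GBB}}{O(T\string^(2/3)) GBB} Semi-Feedback Upper Bound for Adversarial Values}
\label{sec:semi}

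This section proves our main result. Here and below, bounds involving $G^*$ are read as $0$ when $G^*=0$.

\begin{theorem}[Log-Free Semi-Feedback Upper Bound]
\label{thm:semi}
For each type of semi feedback, there is a fixed-price mechanism, given only $T$, with the following guarantees on every value sequence. Its cumulative profit is nonnegative after every round in every realization, and its regret is
\[
\cO\Big((TG^*)^{1/3}\ln^{4/3}\big(eT/G^*\big)\Big).
\]
In particular, the regret is $\cO(T^{2/3})$.
\end{theorem}

By Proposition~\ref{prop:lower}, the minimax regret of {\GBB} semi-feedback mechanisms is thus $\Theta(T^{2/3})$, whether the values are adversarial, correlated, or independent.

It suffices to treat the feedback $(S^t,Z^t)$. Indeed, $(S^t,Y^t)$ determines $(S^t,Z^t)$. The other two types reduce to these by the reflection $(S,B,P,Q)\mapsto(1-B,1-S,1-Q,1-P)$, which preserves outcomes, gains, and profit.

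\subsection{Mechanism Design}

The mechanism has two layers. The inner layer, {\Learn} (Algorithm~\ref{alg:learn}), receives a budget and a guess $G$ for the gains of the benchmark. The outer layer, {\Fund} (Algorithm~\ref{alg:fund}), supplies both. The next definition is the interface between them.

\begin{definition}[Light Sets and Learners]
\label{def:learner}
A random set $\cT\subseteq[T]$ is \textit{$G$-light} if $\E[\sum_{t\in\cT}\GFT^t(p)]\le G$ for every $p\in[0,1]$.

Suppose a mechanism acts and receives feedback only in the rounds of a random set $\cT$, which is unknown to it and independent of its internal randomness. We call the mechanism a \textit{$(G,\beta)$-learner} if, for every value sequence and every such $\cT$:
\begin{enumerate}
\item its total subsidy is at most $\beta$ in every realization;
\item if $\cT$ is $G$-light, then $\E[\sum_{t\in\cT}\Regret^t]\le\beta$.
\end{enumerate}
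\end{definition}

If $G\le\beta$, then always taking the action $(0,0)$ gives a $(G,\beta)$-learner. We call it the \textit{trivial learner}.

\medskip\noindent
{\bf The Inner Layer.}
Given $G\in(0,T]$, we aim for regret and subsidy of order $R:=(TG)^{1/3}$. If $G<\sqrt T$, then $G\le R$, and we let $\Learn(G)$ be the trivial learner. Otherwise, $R\ge\sqrt T$, and we let $K=2^L$ be the power of two in $[T/R,2T/R)$. Thus
\begin{equation}
\label{eq:range}
T^{1/3}\le R\le\min\{G,T^{3/4}\}
\qquad\text{and}\qquad
T/R\le K<2T/R.
\end{equation}
The exploration rate $\gamma$ and the two learning rates $\eta,\theta$ are
\[
\gamma:=\frac{R}{2G}\le\frac12,\qquad
\eta:=\frac{2\gamma}{K},\qquad
\theta:=\frac1{\sqrt{8G}}.
\]

\textit{Discretization.} For each round $t$, define
\begin{align*}
m^t&:=\min\{k\in[K]: S^t\le\tfrac kK\}, & d^t&:=\tfrac1K[n^t-m^t+1]_+\in[0,1],\\
n^t&:=\max\{k\in[K]:\tfrac{k-1}K\le B^t\}, & g^t&:=d^t\cdot\one_{[m^t:n^t]}\in\mathbb R^K.
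\end{align*}
For $i,k\in[K]$, the action $(\frac iK,\frac{k-1}K)$ trades exactly when $m^t\le i$ and $k\le n^t$. Hence $g_k^t$ is a rounded version of the gains of the action $(\frac kK,\frac{k-1}K)$. Fix an index $k^*\in[K]$ with $\frac{k^*-1}K\le p^*\le\frac{k^*}K$.

\begin{lemma}[Discretization Errors]
\label{lem:discrete}
Under \eqref{eq:range}, the following hold.
\begin{enumerate}
\item[(a)] $g^t_{k^*}\ge\GFT^t(p^*)$ in every round.
\item[(b)] $\GFT^t(P^t,Q^t)\ge d^tZ^t-\frac2K-[P^t-Q^t]_+$ for every action.
\item[(c)] If $\cT$ is $G$-light, then $\E[\sum_{t\in\cT}(d^t)^2]\le10G$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $KS^t\le m^t\le KS^t+1$ and $KB^t\le n^t\le KB^t+1$. Therefore
\[
[B^t-S^t]_+\le d^t\le[B^t-S^t]_++\tfrac2K.
\]
If $S^t\le p^*\le B^t$, then $k^*\in[m^t:n^t]$, which gives (a). If $Z^t=1$, then $B^t-S^t\ge Q^t-P^t$, so $B^t-S^t\ge[B^t-S^t]_+-[P^t-Q^t]_+$. This gives (b), the case $Z^t=0$ being immediate.

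For (c), note that $\int_0^1\GFT^t(p)\,\mathrm dp=[B^t-S^t]_+^2$. Integrating the lightness condition over $p$ yields $\E[\sum_{t\in\cT}[B^t-S^t]_+^2]\le G$. Hence $\E[\sum_{t\in\cT}(d^t)^2]\le2G+8T/K^2\le10G$, since $T/K\le R\le G$.
\end{proof}

\textit{Markups.} Put $\omega(i):=(K/i)^{1/4}\ge1$ for $i\in[K]$. In each of its rounds, the learner independently draws $M^t\in[0:K]$ with
\begin{equation}
\label{eq:markup}
\Pr[M^t\ge i]=\frac{\omega(i)^2}{K}=\frac1{\sqrt{Ki}},\qquad\forall i\in[K].
\end{equation}
The \textit{capped markup} $\bar M^t$ equals $M^t$ if the draws so far, including $M^t$, sum to at most $4T$. Otherwise $\bar M^t:=0$.

\textit{Regularizer.} For $\ell\in[0:L]$, let $\mathcal B_\ell$ be the partition of $[K]$ into $2^\ell$ \textit{blocks} of $K2^{-\ell}$ consecutive indices. Level $\ell$ has learning rate $\eta_\ell:=\eta\cdot2^{(\ell-1)/4}$. We use the regularizer $\Psi:=\Psi_1+\Psi_2$, where
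\[
\Psi_1(w):=\sum_{\ell\in[L]}\frac1{\eta_\ell}\sum_{I\in\mathcal B_\ell}w(I)\ln w(I),
\qquad
\Psi_2(w):=-\frac2\theta\sum_{k\in[K]}\sqrt{w_k}.
\]
Given estimates $\hat u^r,\hat v^r\in\mathbb R^K$ from its earlier rounds, the learner computes
\begin{equation}
\label{eq:ftrl}
w^t:=\operatorname*{arg\,max}_{w\in\Delta_K}\Big\{\Big\langle w,\sum_{r\in\cT:\,r<t}(\hat u^r+\hat v^r)\Big\rangle-\Psi(w)\Big\}.
\end{equation}
The maximizer is unique, since $\Psi_1$ is convex and $\Psi_2$ is strictly convex. Its coordinates are positive, since the square root has infinite slope at $0$. In Algorithm~\ref{alg:learn}, $\hat u^t$ estimates the buyer's surplus and is controlled by $\Psi_1$, while $\hat v^t$ estimates the seller's surplus and is controlled by $\Psi_2$.

\begin{algorithm}[t]
\caption{\label{alg:learn}$\Learn(G)$, for $G\in[\sqrt T,T]$}
\begin{algorithmic}[1]
\For{each round $t\in\cT$}
\State Compute $w^t$ by \eqref{eq:ftrl}, and set $\pi_k^t\gets(1-\gamma)w_k^t+\gamma/K$ for all $k\in[K]$.
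\State Draw $A^t\sim\mathsf{Bern}(\gamma)$. Draw $k^t\sim\mathsf{Unif}[K]$ if $A^t=1$, and $k^t\sim w^t$ otherwise.
\State Draw $M^t$ by \eqref{eq:markup}. Post $P^t\gets\min\{1,\frac{k^t+\bar M^t}K\}$ and $Q^t\gets\frac{k^t-1}K$.
\State Observe $(S^t,Z^t)$, compute $m^t$, and set $z^t\gets Z^t\cdot\one[m^t\le k^t]$.
\State $\hat u^t\gets\frac{A^tz^t}{\gamma}\cdot\one_{[m^t:k^t]}$ and $\hat v^t\gets\frac{z^t(k^t-m^t)}{K\pi^t_{k^t}}\cdot e_{k^t}$.
\EndFor
\end{algorithmic}
\end{algorithm}

\medskip\noindent
{\bf The Outer Layer.}
We describe this layer in a form that serves all feedback models. Let $C\ge1$ and $0<c<\alpha\le1$ be constants, and suppose that
\begin{equation}
\label{eq:family}
\text{for every $G\in(0,T]$, we have a $\big(G,\ CT^\alpha(G/T)^c\big)$-learner $\mathcal L(G)$.}
\end{equation}
For semi feedback, we will take $\mathcal L=\Learn$ and $(\alpha,c)=(\frac23,\frac13)$.

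{\Fund} proceeds in epochs $j=J,J-1,\dots,0$, where $J:=\lceil\log_2T\rceil$. Epoch $j$ uses the following parameters, the last three only for $j\ge1$.
\begin{align*}
G_j&:=2^{-j}T, \tag{the guess}\\
\beta_j&:=CT^\alpha2^{-cj}, \tag{the budget}\\
h_j&:=j+3, \tag{the depth}\\
\Lambda_j&:=32h_j(h_j^2+2\beta_{j-1}+2), \tag{the funding cost}\\
\rho_j&:=\min\{1,\Lambda_j/G_j\}. \tag{the funding rate}
\end{align*}
Note that $\rho_J=1$, because $G_J\le1\le\Lambda_J$.

Each round of an epoch $j\ge1$ is a \textit{funding round} with probability $\rho_j$, and is handed to $\mathcal L(G_j)$ otherwise. The epoch ends once its funding rounds have earned the next budget $\beta_{j-1}$. The funding rounds run a variant of Exp3 \cite{ACFS02} on the dyadic intervals
\[
\mathcal D_j:=\big\{[(i-1)2^{-\ell},\,i2^{-\ell}]:\ \ell\in[h_j],\ i\in[2^\ell]\big\}.
\]
An interval $I$ of length $|I|$ stands for the action $(\min I,\max I)$. This action has no subsidy, and its profit is
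\[
x_I^t:=|I|\cdot\one[S^t\le\min I\wedge\max I\le B^t].
\]
The trade outcome alone determines this profit. For exploration we use $\nu_I:=|I|/h_j$, which is a probability distribution on $\mathcal D_j$.

\begin{algorithm}[t]
\caption{\label{alg:fund}$\Fund(\mathcal L)$, halted after round $T$}
\begin{algorithmic}[1]
\For{$j=J,J-1,\dots,1$}
\State Start a fresh copy of $\mathcal L(G_j)$. Set $\Pi\gets0$ and $W_I\gets1$ for all $I\in\mathcal D_j$.
\While{$\Pi<\beta_{j-1}$}
\State Move to the next round $t$, and draw $F^t\sim\mathsf{Bern}(\rho_j)$.
\If{$F^t=1$} \Comment{A funding round.}
\State $y_I^t\gets W_I/\sum_{I'}W_{I'}$ and $\mu_I^t\gets\frac12(y_I^t+\nu_I)$ for all $I\in\mathcal D_j$.
\State Draw $I^t\sim\mu^t$, take action $(\min I^t,\max I^t)$, and set $\Pi\gets\Pi+x^t_{I^t}$.
\State $\hat x_I^t\gets\one[I^t=I]\cdot x_I^t/\mu_I^t$ and $W_I\gets W_I\exp(\frac{1}{2h_j}\hat x_I^t)$ for all $I\in\mathcal D_j$.
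\Else
\State Let $\mathcal L(G_j)$ act in round $t$.
\EndIf
\EndWhile
\EndFor
\State Let a fresh copy of $\mathcal L(G_0)$ act in all remaining rounds. \Comment{Epoch $0$.}
\end{algorithmic}
\end{algorithm}

\subsection{Performance Analysis of \texorpdfstring{\Learn}{SemiLearn}}

Since $\cT$ is independent of the learner's randomness, we may condition on it. Until Lemma~\ref{lem:learner}, we thus regard $\cT$ as fixed, and all sums over $t$ range over $\cT$. We write $\E_t$ for the expectation conditioned on the rounds before $t$.

Lemmas~\ref{lem:cap} to \ref{lem:stability} rely only on \eqref{eq:range}, \eqref{eq:markup}, and \eqref{eq:ftrl}. They hold for all $\eta,\theta>0$, and we will reuse them in Section~\ref{sec:other}. The first shows that markups are cheap and rarely capped.

\begin{lemma}[{\Learn}; Cost of the Markups]
\label{lem:cap}
We have $\E[M^t]\le2$ and $\sum_t\bar M^t\le4T$. The event $\mathcal F:=\{\exists t:\bar M^t\ne M^t\}$ has probability at most $1/T$.
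\end{lemma}

\begin{proof}
First, $\E[M^t]=\sum_{i\in[K]}(Ki)^{-1/2}\le2$. The second claim holds by the definition of the cap. Since $M^t/K\in[0,1]$, convexity gives $\E[e^{M^t/K}]\le1+2(e-1)/K\le e^{3.5/K}$. By Markov's inequality and \eqref{eq:range},
\[
\Pr[\mathcal F]\le\Pr\Big[\sum_tM^t>4T\Big]\le e^{-T/(2K)}\le e^{-R/4}\le1/T.\qedhere
\]
\end{proof}

For $i\in\{1,2\}$, let $D_i(w',w):=\Psi_i(w')-\Psi_i(w)-\langle\nabla\Psi_i(w),w'-w\rangle\ge0$. For a positive $w\in\Delta_K$ and a vector $u\in\mathbb R^K$, define the \textit{stability term}
\[
\Stab_i(w,u):=\max_{w'\in\Delta_K}\big\{\langle w'-w,u\rangle-D_i(w',w)\big\}.
\]
Note that $\Stab_i(w,0)=0$. The next lemma is the standard bound for follow-the-regularized-leader (cf.\ \cite[Chapter~28]{LS20}), with each estimate charged to its own part of the regularizer.

\begin{lemma}[{\Learn}; Regret on the Estimates]
\label{lem:ftrl}
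In every realization,
\[
\sum_t\langle e_{k^*}-w^t,\hat u^t+\hat v^t\rangle
\le\frac{28}\eta+\frac{2\sqrt K}\theta+\sum_t\big(\Stab_1(w^t,\hat u^t)+\Stab_2(w^t,\hat v^t)\big).
\]
\end{lemma}

\begin{proof}
Relabel the rounds of $\cT$ as $1,\dots,s$. For $t\in[s+1]$, let $\Phi_t$ be the objective in \eqref{eq:ftrl} and $w^t$ its maximizer. Since $w^t$ is positive, first-order optimality gives $\Phi_t(w')=\Phi_t(w^t)-D_1(w',w^t)-D_2(w',w^t)$ for all $w'\in\Delta_K$. Hence
\begin{align*}
\Phi_{t+1}(w^{t+1})-\Phi_t(w^t)
&=\langle w^{t+1},\hat u^t+\hat v^t\rangle-D_1(w^{t+1},w^t)-D_2(w^{t+1},w^t)\\
&\le\langle w^t,\hat u^t+\hat v^t\rangle+\Stab_1(w^t,\hat u^t)+\Stab_2(w^t,\hat v^t).
\end{align*}
Sum this over $t\in[s]$. At one end, $\Psi\le0$ implies $\Phi_{s+1}(w^{s+1})\ge\sum_t\langle e_{k^*},\hat u^t+\hat v^t\rangle$. At the other end,
\[
\Phi_1(w^1)=-\Psi(w^1)\le\sum_{\ell\ge1}\frac{\ell\ln2}{\eta\,2^{(\ell-1)/4}}+\frac{2\sqrt K}\theta
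=\frac{\ln2}{(1-2^{-1/4})^2\,\eta}+\frac{2\sqrt K}\theta
\le\frac{28}\eta+\frac{2\sqrt K}\theta.\qedhere
\]
\end{proof}

No factor $\ln K$ appears above, because the rates $\eta_\ell$ grow geometrically. The price is a larger stability term. Part (a) below shows that the increase comes from the indices lying just outside the rewarded interval.

\begin{lemma}[{\Learn}; Stability Bounds]
\label{lem:stability}
Let $w\in\Delta_K$ be positive and let $a\ge0$.
\begin{enumerate}
\item[(a)] For $1\le m\le n\le K$,
\[
\Stab_1(w,a\one_{[m:n]})\le\frac{\eta a^2}2\Big(\sum_{k<m}w_k\,\omega(m-k)+\sum_{k>n}w_k\,\omega(k-n)\Big).
\]
\item[(b)] If $\theta a\sqrt{w_k}\le\frac12$, then $\Stab_2(w,ae_k)\le2\theta a^2w_k^{3/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\mathcal C$ be the family of inclusion-maximal blocks disjoint from $[m:n]$. These blocks partition $[K]\setminus[m:n]$, and each $I\in\mathcal C$ has a level $\ell(I)\ge1$. As $w'$ and $w$ both sum to one,
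\[
\langle w'-w,a\one_{[m:n]}\rangle=-a\sum_{I\in\mathcal C}\big(w'(I)-w(I)\big).
\]
Moreover, $D_1(w',w)=\sum_{\ell\in[L]}\eta_\ell^{-1}\sum_{I\in\mathcal B_\ell}\phi(w'(I),w(I))$, where $\phi(s',s):=s'\ln(s'/s)-s'+s\ge0$. Discard the blocks outside $\mathcal C$. To each remaining block, apply
\[
\max_{s'\ge0}\Big\{-a(s'-s)-\frac{\phi(s',s)}{\eta_\ell}\Big\}=\frac s{\eta_\ell}\big(e^{-\eta_\ell a}-1+\eta_\ell a\big)\le\frac{\eta_\ell a^2s}2.
\]
This gives $\Stab_1(w,a\one_{[m:n]})\le\frac{a^2}2\sum_{I\in\mathcal C}\eta_{\ell(I)}w(I)$.

By maximality, the parent block of $I\in\mathcal C$ meets $[m:n]$, and this parent has $K2^{1-\ell(I)}$ elements. So each $k\in I$ has distance $\delta\le K2^{1-\ell(I)}$ from $[m:n]$. Equivalently, $\eta_{\ell(I)}\le\eta\,\omega(\delta)$, which proves (a).

(b) We have $D_2(w',w)=\theta^{-1}\sum_i(\sqrt{w_i'}-\sqrt{w_i})^2/\sqrt{w_i}$. Keep only the term $i=k$, and put $s:=\sqrt{w_k'}-\sqrt{w_k}$. Then
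\[
a(w_k'-w_k)-D_2(w',w)\le2as\sqrt{w_k}+as^2-\frac{s^2}{\theta\sqrt{w_k}}
\le2as\sqrt{w_k}-\frac{s^2}{2\theta\sqrt{w_k}}\le2\theta a^2w_k^{3/2}.\qedhere
\]
\end{proof}

We now come to the key cancellation. Define the \textit{bonus}
\[
b^t:=\frac{d^t}K\sum_{k<m^t}w_k^t\,\omega(m^t-k)^2.
\]
Lemma~\ref{lem:moments} shows that the jump at the seller's value costs at most $b^t$ in stability. Lemma~\ref{lem:bonus} shows that the markup earns this amount back.

\begin{lemma}[{\Learn}; Means and Stability of the Estimates]
\label{lem:moments}
In each round $t\in\cT$, we have $\E_t[\hat u^t+\hat v^t]=g^t$ and
\[
\E_t[\Stab_1(w^t,\hat u^t)]\le b^t+\frac4{3K},
\qquad
\E_t[\Stab_2(w^t,\hat v^t)]\le4\theta\sqrt K\,(d^t)^2.
\]
\end{lemma}

\begin{proof}
We omit the superscript $t$ from $m,n,d,w,\pi$. Whatever the markup is, $z^t=\one[m\le k^t\le n]$. Also, $k^t$ has distribution $\pi$. Both estimates vanish outside $[m:n]$, and for $k\in[m:n]$,
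\[
\E_t[\hat u_k^t]=\Pr[k\le k^t\le n\mid A^t=1]=\frac{n-k+1}K,
\qquad
\E_t[\hat v_k^t]=\frac{k-m}K.
\]
These add up to $d$, which proves the first claim.

For each $i\in[m:n]$, we have $\hat u^t=\gamma^{-1}\one_{[m:i]}$ with probability $\gamma/K$. With the remaining probability, $\hat u^t=0$. Lemma~\ref{lem:stability}(a) and $\frac\eta{2\gamma}=\frac1K$ give
\begin{align*}
\E_t[\Stab_1(w,\hat u^t)]
&\le\frac1{K^2}\sum_{i\in[m:n]}\Big(\sum_{k<m}w_k\,\omega(m-k)+\sum_{k>i}w_k\,\omega(k-i)\Big)\\
&\le\frac dK\sum_{k<m}w_k\,\omega(m-k)+\frac1{K^2}\sum_{i\in[K]}\omega(i)
\ \le\ b^t+\frac4{3K}.
\end{align*}
The last step uses $\omega\le\omega^2$ and $\sum_{i\in[K]}\omega(i)\le\int_0^K(K/s)^{1/4}\,\mathrm ds=\frac43K$.

Finally, $\hat v^t=ae_{k^t}$ with $0\le a\le d/\pi_{k^t}$. For every $k$, we have $\pi_k\ge\frac{w_k}2+\frac\gamma K\ge\sqrt{2\gamma w_k/K}$. Since $R\ge\sqrt T$, it follows that
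\[
\Big(\frac{\theta\sqrt{w_k}}{\pi_k}\Big)^2\le\frac{\theta^2K}{2\gamma}=\frac K{8R}\le\frac T{4R^2}\le\frac14.
\]
So Lemma~\ref{lem:stability}(b) applies. Using $\pi_k\ge w_k/2$, we obtain
\[
\E_t[\Stab_2(w,\hat v^t)]\le2\theta d^2\sum_k\frac{w_k^{3/2}}{\pi_k}\le4\theta d^2\sum_k\sqrt{w_k}\le4\theta\sqrt K\,d^2.\qedhere
\]
\end{proof}

\begin{lemma}[{\Learn}; Gains from the Markups]
\label{lem:bonus}
We have
\[
\E\Big[\sum_t\GFT^t(P^t,Q^t)\Big]\ge(1-\gamma)\,\E\Big[\sum_t\big(\langle w^t,g^t\rangle+b^t\big)\Big]-\frac{5T}K-1.
\]
\end{lemma}

\begin{proof}
Let $\tilde Z^t:=\one[m^t\le k^t+M^t\wedge k^t\le n^t]$ be the outcome that the uncapped markup would produce. It equals $Z^t$ outside the event $\mathcal F$. The subsidy in round $t$ is at most $(1+M^t)/K$, so Lemma~\ref{lem:discrete}(b) gives
\[
\GFT^t(P^t,Q^t)\ge d^t\tilde Z^t-\frac{3+M^t}K-\one[\mathcal F].
\]
Suppose $d^t>0$, so that $m^t\le n^t$. If $k^t\in[m^t:n^t]$, then $\tilde Z^t=1$. If $k^t=k<m^t$, then $\tilde Z^t=1$ with probability $\omega(m^t-k)^2/K$, by \eqref{eq:markup}. Since $\pi_k^t\ge(1-\gamma)w_k^t$, we get
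\[
\E_t[d^t\tilde Z^t]\ge(1-\gamma)\big(\langle w^t,g^t\rangle+b^t\big).
\]
This also holds if $d^t=0$. Summing over $t$ and applying Lemma~\ref{lem:cap} completes the proof.
\end{proof}

\begin{lemma}[{\Learn}; Performance Guarantee]
\label{lem:learner}
For every $G\in(0,T]$, the mechanism $\Learn(G)$ is a $(G,\,100(TG)^{1/3})$-learner.
\end{lemma}

\begin{proof}
We may assume $G\ge\sqrt T$. By Lemma~\ref{lem:cap}, the total subsidy is at most $(T+4T)/K\le5R$.

For a fixed $\cT$, take expectations in Lemma~\ref{lem:ftrl} and apply Lemma~\ref{lem:moments}. After moving the bonus to the left, this reads
\begin{equation}
\label{eq:cancel}
\E\Big[\sum_t\big(g^t_{k^*}-\langle w^t,g^t\rangle-b^t\big)\Big]
\le\frac{28}\eta+\frac{2\sqrt K}\theta+\frac{4T}{3K}+4\theta\sqrt K\sum_t(d^t)^2.
\end{equation}
By Lemma~\ref{lem:discrete}(a), $\GFT^t(p^*)\le(1-\gamma)g^t_{k^*}+\gamma\,\GFT^t(p^*)$. Together with Lemma~\ref{lem:bonus}, this bounds the regret on $\cT$ by the right side of \eqref{eq:cancel} plus $\gamma\sum_t\GFT^t(p^*)+5T/K+1$.

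Now average over a $G$-light set $\cT$. By Lemma~\ref{lem:discrete}(c), \eqref{eq:range}, and $R^3=TG$,
\begin{align*}
\E\Big[\sum_{t\in\cT}\Regret^t\Big]
&\le\frac{28}\eta+\frac{2\sqrt K}\theta+\frac{4T}{3K}+40\theta\sqrt K\,G+\gamma G+\frac{5T}K+1\\
&\le56R+8R+\tfrac43R+20R+\tfrac12R+5R+1\ \le\ 100R.\qedhere
\end{align*}
\end{proof}

\subsection{Performance Analysis of \texorpdfstring{\Fund}{SelfFund}}

Throughout this subsection we assume \eqref{eq:family}, and hidden constants depend only on $C$, $\alpha$, and $c$. We check the budget first.

\begin{lemma}[{\Fund}; The {\GBB} Constraint]
\label{lem:gbb}
In every realization, the cumulative profit is nonnegative after every round.
\end{lemma}

\begin{proof}
Funding rounds never lose money, and epoch $J$ has only funding rounds since $\rho_J=1$. In an epoch $j<J$, the learner pays a total subsidy of at most $\beta_j$. This epoch starts only after the funding rounds of epoch $j+1$ have earned at least $\beta_j$.
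\end{proof}

Let $\cE_j$ be the set of rounds in epoch $j$. The next lemma says that an epoch ends before any fixed price has gained too much. It also limits how much an epoch can earn when $G^*$ is small.

\begin{lemma}[{\Fund}; Funding Rounds]
\label{lem:funding}
Fix $j\ge1$ and condition on any history up to the start of epoch $j$. Let $\Pi$ be the total profit of the funding rounds in this epoch. Then:
\begin{enumerate}
\item[(a)] $\rho_j\,\E[\sum_{t\in\cE_j}\GFT^t(p)]\le\Lambda_j$ for every $p\in[0,1]$.
\item[(b)] $\E[\Pi]\le\frac32\rho_jG^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $h:=h_j$, $\rho:=\rho_j$, and $N:=|\mathcal D_j|\le2^{h+1}\le e^h$. Set $\hat x^t:=0$ outside the funding rounds of this epoch. Whether $t\in\cE_j$ is decided before round $t$, so
\begin{equation}
\label{eq:xhat}
\E_t[\hat x_I^t]=\rho\,x_I^t\cdot\one[t\in\cE_j].
\end{equation}
Also, $0\le\hat x_I^t\le2h$, since $\mu_I^t\ge|I|/(2h)$.

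Let $W:=\sum_I\exp(\frac1{2h}\sum_t\hat x_I^t)$ be the final total weight. A funding round multiplies the total weight by $\sum_Iy_I^t\exp(\frac1{2h}\hat x_I^t)$. We bound this factor from below by Jensen's inequality, and from above by $e^s\le1+2s$ for $s\in[0,1]$. With sums ranging over the funding rounds, this gives
\begin{equation}
\label{eq:potential}
\frac1{2h}\sum_t\langle y^t,\hat x^t\rangle\le\ln\frac WN\le\frac1h\sum_t\langle y^t,\hat x^t\rangle\le\frac{2\Pi}h,
\end{equation}
where the last step uses $y_I^t\le2\mu_I^t$.

(a) The stopping rule ensures $\Pi\le\beta_{j-1}+1$. By \eqref{eq:potential}, every $I\in\mathcal D_j$ satisfies $\sum_t\hat x_I^t\le2h\ln W\le2h^2+4\Pi$. Taking expectations with \eqref{eq:xhat},
\begin{equation}
\label{eq:interval}
\rho\,\E\Big[\sum_{t\in\cE_j}x_I^t\Big]\le2h^2+4\beta_{j-1}+4=\frac{\Lambda_j}{16h}.
\end{equation}
Fix $p$. For each $\ell\in[h]$, take the leftmost dyadic interval of length $2^{-\ell}$ inside $[p,1]$ and the rightmost one inside $[0,p]$, whenever they exist. Let $\mathcal N$ be the set of these at most $2h$ intervals. We claim that
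\begin{equation}
\label{eq:dyadic}
\GFT^t(p)\le4\sum_{I\in\mathcal N}x_I^t+2^{2-h}.
\end{equation}
Only the case $S^t\le p\le B^t$ needs proof. If $B^t-p\ge2^{1-h}$, choose $\ell\in[h]$ with $2^{1-\ell}\le B^t-p<2^{2-\ell}$. The chosen interval $I$ of length $2^{-\ell}$ to the right of $p$ then exists and lies in $[p,p+2^{1-\ell}]\subseteq[S^t,B^t]$. So $B^t-p\le4x_I^t$. In either case, $B^t-p$ is at most $2^{1-h}$ plus four times the total profit of the chosen intervals to the right of $p$. Adding the symmetric bound for $p-S^t$ proves \eqref{eq:dyadic}.

Combining \eqref{eq:interval} and \eqref{eq:dyadic}, and using $2^{2-h}T=G_j/2$, we conclude that
\[
\rho\,\E\Big[\sum_{t\in\cE_j}\GFT^t(p)\Big]\le8h\cdot\frac{\Lambda_j}{16h}+\frac{\rho G_j}2\le\Lambda_j.
\]

(b) For any $p\in I$, we have $x_I^t\le\GFT^t(p)$. Hence $\sum_{t\in[T]}x_I^t\le G^*$. By \eqref{eq:xhat} and $e^s\le1+2s$ on $[0,1]$, we have $\E_t[\exp(\frac1{2h}\hat x_I^t)]\le\exp(\rho x_I^t/h)$. The right side is deterministic, so iterating over $t$ gives $\E[W/N]\le\exp(\rho G^*/h)$. Now \eqref{eq:potential} and Jensen's inequality yield
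\[
\E\Big[\sum_t\langle y^t,\hat x^t\rangle\Big]\le2h\ln\E[W/N]\le2\rho G^*.
\]
Also, $\E[\sum_t\langle\nu,\hat x^t\rangle]\le\rho G^*$ by \eqref{eq:xhat}. Since $\Pi=\sum_t\langle\mu^t,\hat x^t\rangle$ and $\mu^t=\frac12(y^t+\nu)$, part (b) follows.
\end{proof}

\begin{lemma}[{\Fund}; Regret]
\label{lem:reduction}
Let $\xi:=G^*/T$. The regret of $\Fund(\mathcal L)$ is $\cO(T^\alpha\xi^c\ln^{1+c}(e/\xi))$. In particular, it is $\cO(T^\alpha)$.
\end{lemma}

\begin{proof}
Since $\beta_j\ge\frac12T^{\alpha-c}$ and $h_j=\cO(\log T)$, we have $\Lambda_j=\cO((j+1)\beta_j)$.

\textit{Regret within an epoch.} Condition on any history up to the start of an epoch $j\ge1$. Funding rounds have nonnegative gains. So their expected regret is at most $\rho_j\E[\sum_{t\in\cE_j}\GFT^t(p^*)]\le\Lambda_j$, by Lemma~\ref{lem:funding}(a).

If $\rho_j=1$, the epoch has no other rounds. Otherwise $\rho_j=\Lambda_j/G_j$, and Lemma~\ref{lem:funding}(a) says that $\cE_j$ is $G_j$-light. Then so is its subset $\cT$ of rounds handed to $\mathcal L(G_j)$. This subset is determined by the draws $F^t$ and $I^t$, which the learner never influences. Hence $\cT$ is independent of the learner's randomness, and by Definition~\ref{def:learner} the expected regret on $\cT$ is at most $\beta_j$.

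In epoch $0$, the expected regret is at most $\beta_0$, because every set of rounds is $T$-light. Thus every epoch $j$, once reached, has expected regret $\cO(T^\alpha(j+1)2^{-cj})$. Summing over $j$ already gives $\cO(T^\alpha)$.

\textit{Reaching an epoch.} By Lemma~\ref{lem:funding}(b) and Markov's inequality, an epoch $j<J$ is reached with probability at most
\[
\frac{3\rho_{j+1}G^*}{2\beta_j}\le\frac{3\Lambda_{j+1}G^*}{2\beta_jG_{j+1}}=\cO\big((j+1)2^j\xi\big).
\]
Epoch $J$ has only funding rounds, so its expected regret is at most $\min\{\Lambda_J,G^*\}\le\Lambda_J\min\{1,2^J\xi\}$. The total regret is therefore at most
\[
\cO(T^\alpha)\cdot\sum_{j\ge0}(j+1)2^{-cj}\min\big\{1,(j+1)2^j\xi\big\}.
\]

\textit{Summation.} The sum vanishes if $\xi=0$. Otherwise, let $s\ge0$ be the least integer with $(s+1)2^s\xi\ge1$. The terms with $j\ge s$ add up to $\cO((s+1)2^{-cs})$. The terms with $j<s$ add up to $\cO(s^22^{(1-c)s}\xi)$, which is $\cO(s2^{-cs})$ because $s2^{s-1}\xi<1$. Finally, $2^{-s}\le(s+1)\xi$ and $s\le\lceil\log_2(1/\xi)\rceil$. So the sum is $\cO(\xi^c\ln^{1+c}(e/\xi))$.
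\end{proof}

It remains to put the two layers together.

\begin{proof}[Proof of Theorem~\ref{thm:semi}]
By Lemma~\ref{lem:learner}, the family $\mathcal L=\Learn$ satisfies \eqref{eq:family} with $C=100$, $\alpha=\frac23$, and $c=\frac13$. The mechanism $\Fund(\Learn)$ uses only the feedback $(S^t,Z^t)$. Lemma~\ref{lem:gbb} gives the profit guarantee. Lemma~\ref{lem:reduction} gives both regret bounds, as $T^{2/3}\xi^{1/3}=(TG^*)^{1/3}$.
\end{proof}

\section{\texorpdfstring{\GBB}{GBB} Full-Feedback and Partial-Feedback Upper Bounds}
\label{sec:other}

The outer layer observes only trade outcomes. To handle another feedback model, we therefore only have to replace the inner layer.

\begin{theorem}[Log-Free Full-Feedback and Partial-Feedback Upper Bounds]
\label{thm:other}
There are fixed-price mechanisms, given only $T$, whose cumulative profit is always nonnegative and whose regret on every value sequence is
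\begin{enumerate}
\item $\cO\big((TG^*)^{1/4}\ln^{5/4}(eT/G^*)\big)$, and hence $\cO(T^{1/2})$, under full feedback;
\item $\cO\big(T^{1/4}(G^*)^{1/2}\ln^{3/2}(eT/G^*)\big)$, and hence $\cO(T^{3/4})$, under one-bit feedback.
\end{enumerate}
\end{theorem}

In both constructions below, we redefine $R$ and again let $K$ be the power of two in $[T/R,2T/R)$. The discretization and the rule \eqref{eq:ftrl} stay the same. As before, we first fix $\cT$ and then average over it.

\begin{lemma}[A Full-Feedback Learner]
\label{lem:full}
For every $G\in(0,T]$, there is a $(G,\,100(TG)^{1/4})$-learner with full feedback.
\end{lemma}

\begin{proof}
Let $R:=(TG)^{1/4}$. If $G<T^{1/3}$, then $G\le R$ and the trivial learner suffices. Otherwise \eqref{eq:range} holds. Set $\eta:=1/R$ and $\theta:=\sqrt K$. In round $t$, draw $k^t\sim w^t$ and apply the markup on both sides:
\[
P^t:=\min\Big\{1,\frac{k^t+\bar M^t}K\Big\},\qquad Q^t:=\max\Big\{0,\frac{k^t-1-\bar M^t}K\Big\}.
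\]
After observing both values, set $\hat u^t:=g^t$ and $\hat v^t:=0$. The total subsidy is at most $9T/K\le9R$.

If $d^t=0$, put $\tilde b^t:=0$. Otherwise, let $\delta_k^t$ be the distance from $k$ to $[m^t:n^t]$, and put
\[
\tilde b^t:=\frac{d^t}K\sum_{k\notin[m^t:n^t]}w_k^t\,\omega(\delta_k^t)^2.
\]
When $d^t>0$, the uncapped action trades whenever $M^t\ge\delta^t_{k^t}$. Its subsidy is at most $(1+2M^t)/K$. As in the proof of Lemma~\ref{lem:bonus}, Lemmas~\ref{lem:discrete}(b) and \ref{lem:cap} now give
\[
\E\Big[\sum_t\GFT^t(P^t,Q^t)\Big]\ge\E\Big[\sum_t\big(\langle w^t,g^t\rangle+\tilde b^t\big)\Big]-\frac{7T}K-1.
\]
The AM--GM inequality gives $\frac12\eta d^2\omega\le\frac1Kd\omega^2+\frac1{16}\eta^2Kd^3$ for all $d,\omega\ge0$. With Lemma~\ref{lem:stability}(a) and $d^t\le1$, this implies
\[
\Stab_1(w^t,g^t)\le\tilde b^t+\tfrac1{16}\eta^2K(d^t)^2.
\]
So the bonus cancels again when we apply Lemma~\ref{lem:ftrl}. By Lemma~\ref{lem:discrete}(a) and (c), the expected regret on a $G$-light set is at most
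\[
\frac{28}\eta+2+\frac{10}{16}\eta^2KG+\frac{7T}K+1\le28R+\tfrac54R+7R+3\le100R.\qedhere
\]
\end{proof}

Under one-bit feedback no markup is needed. We use a discrete variant of the one-bit estimators of \cite{AFF24,CCCFL24jmlr,BCCF24}.

\begin{lemma}[A One-Bit-Feedback Learner]
\label{lem:partial}
For every $G\in(0,T]$, there is a $(G,\,100T^{1/4}G^{1/2})$-learner with one-bit feedback.
\end{lemma}

\begin{proof}
Let $R:=T^{1/4}G^{1/2}$. If $G<\sqrt T$, then $G\le R$ and the trivial learner suffices. Otherwise \eqref{eq:range} holds. Set $\gamma:=R/G\le1$, $\eta:=1$, and $\theta:=\gamma^2/(2\sqrt K)$. In round $t$, let $\hat u^t:=0$ and $\pi_k^t:=\frac12w_k^t+\frac1{2K}$, and act as follows.
\begin{itemize}
\item With probability $1-\gamma$, draw $k\sim w^t$, take action $(\frac kK,\frac{k-1}K)$, and set $\hat v^t:=0$.
\item With probability $\gamma$, draw $k\sim\pi^t$ and $i\sim\mathsf{Unif}[K]$ independently. Take action $(\frac{\min\{i,k\}}K,\frac{\max\{i,k\}-1}K)$, and set $\hat v^t:=\frac{Z^t}{\gamma\pi_k^t}e_k$.
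\end{itemize}
Each action has subsidy at most $1/K$, so the total subsidy is at most $R$.

In the second case, a trade occurs exactly when $i,k\in[m^t:n^t]$. Given $k$, this has probability $g_k^t$, so $\E_t[\hat v^t]=g^t$. Since $\pi_k^t\ge\sqrt{w_k^t/K}$, we have $\theta\sqrt{w_k^t}/(\gamma\pi_k^t)\le\theta\sqrt K/\gamma\le\frac12$. Hence Lemma~\ref{lem:stability}(b) applies and gives
\[
\E_t[\Stab_2(w^t,\hat v^t)]\le\sum_k\frac{2\theta(w_k^t)^{3/2}g_k^t}{\gamma\pi_k^t}\le\frac{2\theta\sqrt K}\gamma\langle w^t,g^t\rangle=\gamma\langle w^t,g^t\rangle.
\]
Put $V:=\E[\sum_t\langle w^t,g^t\rangle]$. Lemmas~\ref{lem:ftrl} and \ref{lem:discrete}(a) show that
\[
(1+\gamma)V\ge\sum_t\GFT^t(p^*)-28-\frac{4K}{\gamma^2}.
\]
By Lemma~\ref{lem:discrete}(b), the learner's expected gains are at least $(1-\gamma)V-3T/K$. Since $1-2\gamma\le\frac{1-\gamma}{1+\gamma}\le1$, the expected regret on a $G$-light set is at most
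\[
2\gamma G+28+\frac{4K}{\gamma^2}+\frac{3T}K\le2R+28+8R+3R\le100R.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:other}]
Lemma~\ref{lem:full} establishes \eqref{eq:family} with $(\alpha,c)=(\frac12,\frac14)$, and Lemma~\ref{lem:partial} establishes it with $(\alpha,c)=(\frac34,\frac12)$. In each case, apply Lemmas~\ref{lem:gbb} and \ref{lem:reduction}.
\end{proof}

\begin{remark}[Optimality]
By Proposition~\ref{prop:lower}, the three worst-case bounds in Theorems~\ref{thm:semi} and \ref{thm:other} are optimal up to constant factors. We do not claim that their dependence on $G^*$ is optimal when $G^*=o(T)$.
\end{remark}

\begin{thebibliography}{CCCFL24b}

\bibitem[AB10]{AB10}
J.-Y. Audibert and S. Bubeck.
Regret bounds and minimax policies under partial monitoring.
\textit{Journal of Machine Learning Research}, 11, 2010.

\bibitem[ACFS02]{ACFS02}
P. Auer, N. Cesa-Bianchi, Y. Freund, and R. E. Schapire.
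The nonstochastic multiarmed bandit problem.
\textit{SIAM Journal on Computing}, 32(1), 2002.

\bibitem[AFF24]{AFF24}
Y. Azar, A. Fiat, and F. Fusco.
An $\alpha$-regret analysis of adversarial bilateral trade.
\textit{Artificial Intelligence}, 337:104231, 2024.

\bibitem[BCCF24]{BCCF24}
M. Bernasconi, M. Castiglioni, A. Celli, and F. Fusco.
No-regret learning in bilateral trade via global budget balance.
In \textit{STOC}, 2024. Full version: arXiv:2310.12370.

\bibitem[BCLLM18]{BCLLM18}
S. Bubeck, M. B. Cohen, J. R. Lee, Y. T. Lee, and A. Madry.
$k$-server via multiscale entropic regularization.
In \textit{STOC}, 2018.

\bibitem[CCCFL24a]{CCCFL24mor}
N. Cesa-Bianchi, T. Cesari, R. Colomboni, F. Fusco, and S. Leonardi.
Bilateral trade: A regret minimization perspective.
\textit{Mathematics of Operations Research}, 49(1), 2024.

\bibitem[CCCFL24b]{CCCFL24jmlr}
N. Cesa-Bianchi, T. Cesari, R. Colomboni, F. Fusco, and S. Leonardi.
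Regret analysis of bilateral trade with a smoothed adversary.
\textit{Journal of Machine Learning Research}, 25, 2024.

\bibitem[CGGG17]{CGGG17}
N. Cesa-Bianchi, P. Gaillard, C. Gentile, and S. Gerchinovitz.
Algorithmic chaining and the role of partial feedback in online nonparametric learning.
In \textit{COLT}, 2017.

\bibitem[CJLZ25]{CJLZ25}
H. Chen, Y. Jin, P. Lu, and C. Zhang.
Tight regret bounds for fixed-price bilateral trade.
arXiv:2504.04349, 2025. Conference version in \textit{ICALP}, 2026.

\bibitem[Jin26]{J26}
Y. Jin.
Tight regret bounds for bilateral trade under semi feedback.
arXiv:2601.16412, 2026.

\bibitem[LCM25a]{LCM25a}
A. Lunghi, M. Castiglioni, and A. Marchesi.
Online two-sided markets: Many buyers enhance learning.
Preprint, 2025.

\bibitem[LCM25b]{LCM25b}
A. Lunghi, M. Castiglioni, and A. Marchesi.
Better regret rates in bilateral trade via sublinear budget violation.
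arXiv:2507.11419, 2025.

\bibitem[LCM26]{LCM26}
A. Lunghi, M. Castiglioni, and A. Marchesi.
Regret minimization in bilateral trade with perturbed markets.
arXiv:2605.10475, 2026.

\bibitem[LPCM26]{LPCM26}
A. Lunghi, M. Piccinato, M. Castiglioni, and A. Marchesi.
A stronger benchmark for online bilateral trade: From fixed prices to distributions.
arXiv:2602.05681, 2026.

\bibitem[LS20]{LS20}
T. Lattimore and C. Szepesv\'ari.
\textit{Bandit Algorithms}.
Cambridge University Press, 2020.

\bibitem[MST26]{MST26}
M. Ma, H. Song, and Y. Tong.
Optimal online learning in bilateral trade through interest.
arXiv:2611.01999, 2026.

\bibitem[ZS20]{ZS20}
J. Zimmert and Y. Seldin.
An optimal algorithm for adversarial bandits with arbitrary delays.
In \textit{AISTATS}, 2020.

\end{thebibliography}

\end{document}
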